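\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbf R}
\newcommand{\D}{\mathcal D}
\newcommand{\Pw}{\mathcal P_2}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A moving turnpike for generalized entropic interpolations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The generalized Schr\"odinger problem asks for the cheapest way of forcing a gradient flow to join two given states in time $T$. For nonlinear dynamics its solutions have mostly been studied through formal computations. We prove that they obey two Riccati inequalities, in any metric space where the entropy is geodesically convex and has a gradient flow in the sense of evolution variational inequalities. The long-time estimates of Clerc, Conforti and Gentil follow in this generality, without their logarithmic losses. We then find a turnpike for entropies that have no minimizer. Under a maximal growth condition, optimal curves follow the gradient flow forwards and then backwards according to an explicit clock, which is $t(T-t)/T$ in the $CD(0,n)$ case. We also obtain the exact asymptotics of the cost and of the energy. For the porous medium equation, every interpolation stays close to a Barenblatt profile, with an optimal bound that is uniform in $T$.
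\end{abstract}

\section{Introduction}

Schr\"odinger's problem \cite{Sch31} is to describe how a large system of Brownian particles most probably moves between two observations made at times $0$ and $T$. Its solutions, the entropic interpolations, are the minimizers in
\begin{equation}\label{eq-cost}
C_T(x,y)=\inf\left\{\int_0^T\big[|\dot\omega_t|^2+I(\omega_t)\big]dt,\ \ \omega_0=x,\ \omega_T=y\right\},\qquad I=|\partial F|^2 .
\end{equation}
Here the curves live in the Wasserstein space, $F$ is the entropy and its squared slope $I$ is the Fisher information. When the particles interact, the same action appears with another free energy $F$, and sometimes with another metric. This generalized Schr\"odinger problem was studied heuristically by Gentil, L\'eonard and Ripani \cite{GLR20}, and for lattice gases in \cite{CCT21}. Formally, its minimizers solve the Newton equation $\ddot\gamma=\mathrm{Hess}\,F(\mathrm{grad}\,F)$ and conserve the energy $E=|\dot\gamma|^2-I(\gamma)$.

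Clerc, Conforti and Gentil \cite{CCG23} used this equation to study the regime $T\to\infty$ for a smooth convex function on a Euclidean space. They carried their conclusions over to linear diffusions on manifolds, where the interpolation is a product $P_tf\,P_{T-t}g$ of two solutions of the heat equation. Two basic questions were left. The first is whether the theory holds for nonlinear dynamics such as the porous medium equation. There is then no product formula, and minimizers are not known to be regular enough for the formal computation. The second is where the interpolation goes when $F$ has no minimizer, as is typical under the $CD(0,n)$ condition. No equilibrium can then serve as a turnpike, and \cite{CCG23} gives a bound on the Fisher information as a substitute. We answer the first question in general, and the second under a growth assumption. The results are as follows.

\begin{itemize}
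\item Let $F$ be a functional on a metric space satisfying $\mathrm{Hess}\,F\geq\rho+\beta(F)\,dF\otimes dF$ in the sense of Definition~\ref{def-H}. Theorem~\ref{thm-riccati} states that along every minimizer $\gamma$ the functions $u_\pm=I(\gamma)\pm\frac{d}{dt}F(\gamma)$ satisfy
$$
\pm u_\pm'\geq\rho\,(E+2u_\pm)+\beta(F(\gamma))\,u_\pm^2 .
$$
No smoothness, compactness or uniqueness is assumed. These inequalities replace the Newton equation. They give the exponential turnpike property when $\rho>0$ (Theorem~\ref{thm-exp}). When $\rho=0$ and $\beta=1/n$, they give a Li-Yau inequality, the improved Ripani convexity whose proof was postponed in \cite{CCG23}, and the cost up to a bounded error (Theorem~\ref{thm-0n}).

\item Theorem~\ref{thm-turnpike} identifies the turnpike in the absence of an equilibrium. It is a trajectory of the gradient flow $(S_t)$, travelled out and back. If $F$ is $(0,n)$-convex and $\kappa=\frac1n\inf\sqrt I\,e^{-F/n}$ is positive, then
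$$
\sup_{0\leq t\leq T}d\big(\gamma_t,S_{t(T-t)/T}\,x\big)=o(\sqrt T),\qquad E\sim-\frac{2n}T,
$$
$$
C_T(x,y)=2F(x)+2F(y)+2n\log\frac{2n\kappa^2T}{e}+o(1),
$$
while $\gamma$ travels a distance of order $\sqrt T$. For the heat flow, $\kappa>0$ means Euclidean volume growth. The theorem also covers entropies of porous medium type, with another explicit clock. The growth assumption cannot be removed (Appendix~\ref{app-counter}).

\item On metric cones the turnpike estimate holds for every $T$ with an optimal constant (Theorem~\ref{thm-cone}). For the porous medium equation on $\R^n$ it reads
$$
W_2^2\big(\mu_t,\mathcal B_{\tau_T(t)}\big)\leq\frac{T-t}T\int|z|^2d\mu_0+\frac tT\int|z|^2d\mu_T,
$$
where $(\mu_t)$ is any interpolation, $\mathcal B$ is the Barenblatt solution and $\tau_T$ is the clock.
\end{itemize}

Convexity of the entropy along classical entropic interpolations goes back to \cite{Leo17,Con19,Rip19}. For finite dimensional $RCD$ spaces see \cite{GT21,CT21}. Smooth mean field interactions are treated in \cite{BCGL20} by stochastic analysis, and matrix inequalities for smooth flows of densities in \cite{She24}. The closest work in method is that of Monsaingeon, Tamanini and Vorotnikov \cite{MTV23}, who set up \eqref{eq-cost} in metric spaces and studied the limit $T\to0$. From them and from \cite{BM20} we take the idea of deforming a curve by running the gradient flow for a time that varies along the curve. Their estimate uses the Hessian of $F$ in the direction $\dot\gamma$. Our new step is to compare two trajectories of the flow with a time lag. This reaches the Hessian in the directions $\dot\gamma\pm\mathrm{grad}\,F$, which govern the long-time behaviour.

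\paragraph{Organization} Section~\ref{sec-setting} contains the assumptions and the examples. Section~\ref{sec-model} solves a one dimensional model. The main results are proved in Section~\ref{sec-main}, where this model turns out to be extremal. The appendix gives details about the examples.

\section{Setting of our work}\label{sec-setting}

\subsubsection*{Gradient flows and the convexity condition}

Let $(X,d)$ be a complete metric space, and let $F:X\to(-\infty,+\infty]$ be lower semicontinuous with nonempty domain $\D=\{F<\infty\}$. We set
$$
I(x)=\Big(\limsup_{z\to x}\frac{(F(x)-F(z))^+}{d(x,z)}\Big)^2\quad\text{on }\D,\qquad I=+\infty\quad\text{outside }\D .
$$

\begin{defi}\label{def-H}
Let $\rho\in\R$ and let $\beta\geq0$ be continuous on an open interval containing $F(\D)$. We say that $F$ satisfies $\mathrm H(\rho,\beta)$ if the following two conditions hold.
\begin{enumerate}
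\item[(a)] There is a continuous semigroup $(S_t)_{t\geq0}$ on $\overline\D$, the gradient flow, that satisfies the evolution variational inequality
\begin{equation}\label{eq-evi}
e^{\rho t}d^2(S_tx,z)\leq d^2(x,z)+2\int_0^te^{\rho r}\big(F(z)-F(S_rx)\big)dr,\qquad x\in\overline\D,\ z\in\D,\ t\geq0.
\end{equation}
\item[(b)] Any $x,y\in\D$ are joined by a constant speed geodesic $c:[0,1]\to\D$ such that $g=F\circ c$ is continuous on $[0,1]$, locally Lipschitz in $(0,1)$, and satisfies $g''\geq\rho\,d^2(x,y)+\beta(g)g'^2$ in the sense of distributions.
\end{enumerate}
When $\beta\equiv1/n$ with $n\in(0,\infty]$, we say that $F$ is $(\rho,n)$-convex.
\end{defi}

We use the following standard consequences, see \cite[Sec.~3]{MS20} and \cite[Sec.~2.4]{AGS08}.
\begin{enumerate}
\item[(F1)] $d(S_tx,S_ty)\leq e^{-\rho t}d(x,y)$.
\item[(F2)] The maps $t\mapsto F(S_tx)$ and $t\mapsto e^{2\rho t}I(S_tx)$ are nonincreasing and right continuous on $[0,\infty)$, and finite for $t>0$. The maps $t\mapsto S_tx$ and $t\mapsto F(S_tx)$ are locally Lipschitz on $(0,\infty)$. The first has speed $\sqrt{I(S_tx)}$. The second has right derivative $-I(S_tx)$ at every $t\geq0$ where this is finite.
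\item[(F3)] $I$ is lower semicontinuous. If an absolutely continuous curve $\omega$ has finite action $\mathcal A(\omega)=\int_0^T[|\dot\omega|^2+I(\omega)]dt$, where $|\dot\omega|$ is the metric speed, then $F(\omega)$ is absolutely continuous on $[0,T]$ and $|F(\omega)'|\leq|\dot\omega|\sqrt{I(\omega)}$.
\item[(F4)] If $\rho\geq0$, then $F(z)\geq F(x)-\sqrt{I(x)}\,d(x,z)$ and $I(S_tz)\leq I(x)+d^2(x,z)/t^2$ for $x,z\in\D$. If $\rho>0$, then $F$ has a unique minimizer $x^*$, and $\rho^2d^2(x,x^*)\leq2\rho(F(x)-F(x^*))\leq I(x)$.
\end{enumerate}

\subsubsection*{Statement of the Schr\"odinger problem}

For $x,y\in\D$, the infimum in \eqref{eq-cost} runs over absolutely continuous curves. A minimizer of finite action is called an \emph{$F$-interpolation}. Restrictions and time reversals of $F$-interpolations are $F$-interpolations.

Our statements apply to every $F$-interpolation. Existence follows from the direct method whenever $X$ has a weaker Hausdorff topology in which bounded sequences have convergent subsequences, along which $d$ and $I$ are lower semicontinuous \cite{MTV23}. This covers proper spaces and, with the narrow topology, Example 1 for $n<\infty$ and Example 2 below.

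Along a curve of finite action we set
$$
P_\pm=|\dot\omega|^2+I(\omega)\pm2F(\omega)' .
$$
These functions stand for $|\dot\omega\pm\mathrm{grad}\,F|^2$, and they are nonnegative by (F3). For every $t\in[0,T]$,
\begin{equation}\label{eq-split}
\mathcal A(\omega)=2F(\omega_0)+2F(\omega_T)-4F(\omega_t)+\int_0^tP_++\int_t^TP_- .
\end{equation}
A trajectory of the gradient flow issued from $\D$ has $P_+=0$. By \eqref{eq-split} with $t=T$, it is an $F$-interpolation between its endpoints.

\subsubsection*{Maximal growth}

Given $q\geq0$ and $\lambda,\kappa>0$, define for $r>0$
$$
\Phi(r)=\begin{cases}\lambda r^{-q}/q&\text{if }q>0,\\-\lambda\log(\kappa r)&\text{if }q=0,\end{cases}\qquad
\psi(r)=-\Phi'(r)=\frac\lambda{r^{q+1}},\qquad b(r)=-\frac{\psi'(r)}{\psi(r)^2}=\frac{q+1}\lambda\,r^q .
$$

\begin{defi}\label{def-max}
We say that $F$ has \emph{maximal growth with profile $\Phi$} if it has a gradient flow satisfying \eqref{eq-evi} with $\rho=0$, if $F=\Phi(R)$ on $\D$ for a function $R:\D\to(0,\infty)$ that is concave along some geodesic in $\D$ between any two points, and if
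\begin{equation}\label{eq-max}
\inf_\D s=1,\qquad\text{where } s=\sqrt I/\psi(R).
\end{equation}
\end{defi}

Such an $F$ satisfies $\mathrm H(0,\beta)$ with $\beta(\Phi(r))=b(r)$. In \eqref{eq-max} only the positivity of the infimum is a restriction, and it is an inequality of Sobolev type. The value $1$ is then reached by multiplying $R$ by a constant and changing $\lambda$ or $\kappa$. In particular, a $(0,n)$-convex functional has maximal growth with $q=0$ and $\lambda=n$ exactly when
$$
\kappa=\frac1n\inf_\D\sqrt I\,e^{-F/n}>0 .
$$

\subsubsection*{Examples}

The assertions about maximal growth are checked in Appendix~\ref{app-ex}.
\begin{enumerate}
\item The relative entropy on the Wasserstein space over an $RCD(\rho,n)$ space, $n\leq\infty$, is $(\rho,n)$-convex \cite{AGS14,AGMR15,EKS15}, and $I$ is the Fisher information. This includes the weighted manifolds of \cite{CCG23}. For $\rho=0$ and $1<n<\infty$, maximal growth means that the asymptotic volume ratio $\mathrm{AVR}$ is positive. This ratio is the limit, as the radius tends to infinity, of the measure of a ball divided by the corresponding Euclidean volume.
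\item On $\Pw(\R^n)$ let $F(\varrho)=\frac1{m-1}\int\varrho^m$ with $m>1$. The gradient flow is the porous medium equation $\partial_t\varrho=\Delta\varrho^m$, and $I=\int|\nabla\varrho^m|^2/\varrho$ \cite[Sec.~10.4 and 11.2]{AGS08}. Here $F$ has maximal growth with $q=n(m-1)$.
\item On $\Pw(\R)$, the energies $-\iint\log|z-z'|\,d\mu\,d\mu$ and $\frac1q\iint|z-z'|^{-q}d\mu\,d\mu$, $0<q<1$, have maximal growth. The first one, for which $q=0$, governs Dyson's Brownian motion. Its action appears in the asymptotics of spherical integrals \cite{GZ02}.
\item The following are $(\rho,\infty)$-convex: lower semicontinuous $\rho$-convex functions on Hilbert or complete $CAT(0)$ spaces \cite{MS20}; McKean-Vlasov free energies with a $\rho$-convex confinement and a convex interaction \cite{AGS08}; the entropy of a finite Markov chain with entropic curvature at least $\rho$, for the metric of \cite{EM12}.
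\end{enumerate}

\section{The one dimensional case}\label{sec-model}

Consider $F=\Phi$ on $(0,\infty)$. The Newton equation is $\ddot r=\psi\psi'(r)$, and all the quantities of interest can be computed.

\begin{itemize}
\item The gradient flow issued from $0$ is $r_\infty(t)=(\lambda(q+2)t)^{1/(q+2)}$. It satisfies $\dot r_\infty=\psi(r_\infty)$ and
\begin{equation}\label{eq-modelflow}
2\int_0^tb(r_\infty)=\psi(r_\infty(t))^{-2}.
\end{equation}

\item For $0\leq k\leq\psi(M)^2$ let $\Theta(M,k)=2\int_0^M(\psi^2-k)^{-1/2}dr$. Since $\Theta(M,\psi(M)^2)$ is proportional to $M^{q+2}$, it equals $T$ for a unique $M=M_T$. Set $k_T=\psi(M_T)^2$. The \emph{loop} $r_T$ is the solution of the Newton equation on $(0,T)$ that is symmetric about $T/2$ and has maximum $M_T$. It vanishes at $0$ and $T$, and $\dot r_T^2-\psi(r_T)^2=-k_T$. By scaling, $r_T(\theta T)/M_T$ does not depend on $T$, and
\begin{equation}\label{eq-scaling}
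M_T\propto T\sqrt{k_T}\propto T^{1/(q+2)},\qquad Tk_T\propto M_T^{-q}\propto T^{-q/(q+2)} .
\end{equation}

\item The \emph{clock} $\tau_T$ is defined by $r_\infty(\tau_T(t))=r_T(t)$. It does not depend on $\lambda$ or $\kappa$, and $\dot\tau_T=\dot r_T/\psi(r_T)$. Thus it is an arch, vanishing at $0$ and $T$, of the equation
$$
\dot\tau^2+(\tau/\max\tau)^{(2q+2)/(q+2)}=1.
$$

\item The positive functions $\bar u_\pm=\psi(r_T)(\psi(r_T)\mp\dot r_T)$ satisfy $\pm\bar u_\pm'=b(r_T)\bar u_\pm^2$. Moreover $\bar u_+(T^-)=\bar u_-(0^+)=\infty$ and $\bar u_+(0^+)=k_T/2$. Hence
\begin{equation}\label{eq-modelriccati}
\Big(\int_t^Tb(r_T)\Big)^{-1}+\Big(\int_0^tb(r_T)\Big)^{-1}=2\psi(r_T(t))^2,\qquad\Big(\int_0^Tb(r_T)\Big)^{-1}=\frac{k_T}2 .
\end{equation}

\item Set
$$
\Lambda_T(M,k)=kT-4\Phi(M)-4\int_0^M\big(\psi-\sqrt{\psi^2-k}\big)dr .
$$
The action of the loop, with the infinite boundary terms of \eqref{eq-split} removed, is
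\begin{equation}\label{eq-Lambda}
\Lambda_T:=-4\Phi(M_T)+2\int_0^{T/2}(\psi(r_T)-\dot r_T)^2dt=\Lambda_T(M_T,k_T).
\end{equation}
The second equality comes from $(\psi-\dot r_T)^2=k_T-2\dot r_T(\psi-\dot r_T)$.
\end{itemize}
We shall also use the identity
\begin{equation}\label{eq-modelvirial}
(r_T^2)''=-2k_T-2q\,\psi(r_T)^2 .
\end{equation}
For $q>0$, integrating it gives $\Lambda_T=-\frac{q+2}q\,Tk_T$. For $q=0$ and $\lambda=n$ one finds
$$
\tau_T(t)=\frac{t(T-t)}T,\qquad r_T^2=2n\tau_T,\qquad k_T=\frac{2n}T,\qquad\Lambda_T=2n\log\frac{2n\kappa^2T}e .
$$
In both cases $\Lambda_T$ increases with $T$. The next proposition measures the price of going higher than $M_T$.

\begin{prop}\label{prop-model}
For $a\geq1$, the function $k\mapsto\Lambda_T(aM_T,k)$ has a unique maximizer $j(a)k_T$ in $[0,\psi(aM_T)^2]$. Write its maximum as $\Lambda_T+G(a)Tk_T$. Then $j$ and $G$ are continuous and independent of $T$, $j(1)=1$, $G(1)=0$, and $G$ is strictly increasing.
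\end{prop}

\begin{proof}
Independence of $T$ follows by scaling. The derivative $\partial_k\Lambda_T(M,k)=T-\Theta(M,k)$ is strictly decreasing in $k$. This gives uniqueness, continuity and the values at $a=1$. If $M>M_T$, then $\Theta(M,\psi(M)^2)>T$, so the maximizer $k$ is smaller than $\psi(M)^2$. It remains admissible when $M$ is slightly increased, and $\partial_M\Lambda_T(M,k)=4\sqrt{\psi(M)^2-k}>0$. Thus the continuous function $G$ increases strictly to the right of every $a>1$.
\end{proof}

\section{The metric case}\label{sec-main}

\subsection{The Riccati inequalities}

In this subsection $F$ satisfies $\mathrm H(\rho,\beta)$, and $B$ is an antiderivative of $\sqrt\beta$. We write $\frac{d^+}{dh}$ for the upper right derivative. We start with a refinement of (F1). For constant $\beta$ it is the dimensional contraction of \cite{BGGK18}; see \cite{EKS15,MS20} for the way \eqref{eq-evi} is improved along geodesics.

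\begin{lem}\label{lem-contraction}
Let $x,y\in\D$ and let $g$ be as in Definition~\ref{def-H}. Then
\begin{equation}\label{eq-directional}
\frac12\frac{d^+}{dh}\Big|_{h=0}d^2(S_hx,y)\leq g'(0^+),
\end{equation}
and for all $h\geq0$,
\begin{equation}\label{eq-contraction}
d^2(S_hx,S_hy)\leq e^{-2\rho h}d^2(x,y)-2\int_0^he^{-2\rho(h-r)}\big[B(F(S_rx))-B(F(S_ry))\big]^2dr .
\end{equation}
\end{lem}

\begin{proof}
For $0<\theta<1/2$, the triangle and Cauchy-Schwarz inequalities give
$$
d^2(S_hx,S_hy)\leq\frac{d^2(S_hx,c_\theta)}\theta+\frac{d^2(c_\theta,c_{1-\theta})}{1-2\theta}+\frac{d^2(c_{1-\theta},S_hy)}\theta,
$$
with equality at $h=0$. By \eqref{eq-evi},
$$
\frac12\frac{d^+}{dh}\Big|_{h=0}d^2(S_hx,S_hy)\leq\frac{g(\theta)-g(0)}\theta+\frac{g(1-\theta)-g(1)}\theta-\rho\theta\,d^2(x,y).
$$
As $\theta\to0$, the right-hand side tends to
$$
g'(0^+)-g'(1^-)\leq-\rho\,d^2(x,y)-\int_0^1\beta(g)g'^2\leq-\rho\,d^2(x,y)-[B(F(x))-B(F(y))]^2 .
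$$
Applying this to every pair $(S_rx,S_ry)$ and integrating gives \eqref{eq-contraction}. The same argument with $y$ kept fixed gives \eqref{eq-directional}.
\end{proof}

The next proposition is the key step.

\begin{prop}\label{prop-key}
Let $\omega$ have finite action on $[0,T]$, and let $h\in C_c^\infty(0,T)$ satisfy $h\geq0$ and $|h'|<1$. Set $\tilde\omega_t=S_{h(t)}\omega_t$ and
$$
f(t,r)=F(S_r\omega_t),\qquad z_r(t)=\sqrt{\beta(f(t,r))}\,\big(\partial_tf(t,r)+I(S_r\omega_t)\big).
$$
Then $\tilde\omega$ has finite action, and for almost every $t$,
\begin{equation}\label{eq-key}
|\dot{\tilde\omega}|^2+2(1+h')F(\tilde\omega)'+(1+h')^2I(\tilde\omega)\leq e^{-2\rho h}P_+-2\int_0^{h}e^{-2\rho(h-r)}z_r^2\,dr,
\end{equation}
where $P_+$ is computed along $\omega$. If $\rho\geq0$, we also have
\begin{equation}\label{eq-distance}
d(\omega_t,S_t\omega_0)\leq\int_0^t\sqrt{P_+},\qquad t\in[0,T].
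\end{equation}
\end{prop}

\begin{proof}
The curve $\tilde\omega$ is continuous. By (F1) and (F2), for some constant $c$,
$$
I(\tilde\omega_t)\leq cI(\omega_t),\qquad d(\tilde\omega_t,\tilde\omega_{t+\delta})\leq c\,\delta\sqrt{I(\omega_t)}+c\,d(\omega_t,\omega_{t+\delta}).
$$
So for every $p\in X$, the distributional derivative of $t\mapsto d(\tilde\omega_t,p)$ is bounded in absolute value by $c(\sqrt{I(\omega)}+|\dot\omega|)\in L^2$. Hence $\tilde\omega$ is absolutely continuous with finite action. The same holds for $t\mapsto S_r\omega_t$ with $r$ fixed. Thus $f(\cdot,r)$ is absolutely continuous, and
\begin{equation}\label{eq-dom}
|\partial_tf(t,r)|\leq e^{-2\rho r}|\dot\omega_t|\sqrt{I(\omega_t)} .
\end{equation}
On $\{h=0\}$ we have $h'=0$ and $\tilde\omega=\omega$, so \eqref{eq-key} is an equality almost everywhere on this set.

Now fix $t$ such that $I(\omega_t)<\infty$, the derivatives $|\dot\omega|$, $|\dot{\tilde\omega}|$, $F(\omega)'$ and $F(\tilde\omega)'$ exist at $t$, and $\partial_tf(t,r)$ exists for almost every $r$. By Fubini's theorem, almost every $t$ qualifies. Let $\delta>0$ be small and put $x=\omega_t$, $y=\omega_{t+\delta}$. We move the pair $(x,y)$ to $(\tilde\omega_t,\tilde\omega_{t+\delta})$ in three steps.

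\emph{Step 1: the first point flows for time $\delta$.} Uniformly in $r\in[0,\delta]$ we have $F(y)-F(S_rx)=\delta F(\omega)'(t)+rI(x)+o(\delta)$. So \eqref{eq-evi} gives
\begin{equation}\label{eq-step1}
d^2(S_\delta x,y)\leq\delta^2P_+(t)+o(\delta^2).
\end{equation}

\emph{Step 2: both points flow.} Assume $h(t)>0$ and set $a=h(t)-\delta>0$. Apply \eqref{eq-contraction} to $(S_\delta x,y)$ for time $a$:
$$
d^2(\tilde\omega_t,S_ay)\leq e^{-2\rho a}d^2(S_\delta x,y)-2\int_0^ae^{-2\rho(a-r)}\big[B(f(t+\delta,r))-B(f(t,r+\delta))\big]^2dr .
$$
For almost every $r$, the bracket divided by $\delta$ tends to $z_r(t)$. By \eqref{eq-step1} and Fatou's lemma, $\limsup_{\delta\to0}\delta^{-2}d^2(\tilde\omega_t,S_ay)$ is at most the right-hand side of \eqref{eq-key}.

\emph{Step 3: the second point flows for the remaining time.} This time is $\ell=h(t+\delta)-a=\delta(1+h'(t))+o(\delta)>0$. By (F2), for $0\leq r\leq\ell$,
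$$
F(S_{a+r}y)\geq F(\tilde\omega_{t+\delta})+(\ell-r)e^{-2|\rho|\ell}I(\tilde\omega_{t+\delta}).
$$
We insert this in \eqref{eq-evi}, written for the flow issued from $S_ay$ and the point $z=\tilde\omega_t$:
$$
d^2(\tilde\omega_t,S_ay)\geq e^{\rho\ell}d^2(\tilde\omega_t,\tilde\omega_{t+\delta})+2\int_0^\ell e^{\rho r}\Big[F(\tilde\omega_{t+\delta})-F(\tilde\omega_t)+(\ell-r)e^{-2|\rho|\ell}I(\tilde\omega_{t+\delta})\Big]dr .
$$
Since $I$ is lower semicontinuous, $\liminf_{\delta\to0}\delta^{-2}d^2(\tilde\omega_t,S_ay)$ is at least the left-hand side of \eqref{eq-key}. This proves \eqref{eq-key}.

Finally, if $\rho\geq0$, then (F1) gives $d(\omega_{t+\delta},S_{t+\delta}\omega_0)\leq d(\omega_{t+\delta},S_\delta\omega_t)+d(\omega_t,S_t\omega_0)$. By \eqref{eq-step1}, the absolutely continuous function $t\mapsto d(\omega_t,S_t\omega_0)$ has derivative at most $\sqrt{P_+}$ almost everywhere.
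\end{proof}

\begin{thm}[Riccati inequalities]\label{thm-riccati}
Assume $\mathrm H(\rho,\beta)$ and let $\gamma$ be an $F$-interpolation on $[0,T]$. Then $|\dot\gamma|^2-I(\gamma)$ is almost everywhere equal to a constant $E$. The functions $u_\pm=I(\gamma)\pm F(\gamma)'$ satisfy $E+2u_\pm=P_\pm\geq0$ and, in the sense of distributions on $(0,T)$,
\begin{equation}\label{eq-riccati}
\pm u_\pm'\geq\rho\,(E+2u_\pm)+\beta(F(\gamma))\,u_\pm^2 .
\end{equation}
In particular $u_\pm$ have locally bounded variation and $\gamma$ is locally Lipschitz in $(0,T)$.
\end{thm}

\begin{proof}
For $\zeta\in C_c^\infty(0,T)$ and small $\eps$, the curve $\gamma\circ(\mathrm{id}+\eps\zeta)^{-1}$ has action
$$
\int_0^T\Big[\frac{|\dot\gamma|^2}{1+\eps\zeta'}+(1+\eps\zeta')I(\gamma)\Big]dt .
$$
Its derivative at $\eps=0$ vanishes, so $|\dot\gamma|^2-I(\gamma)$ is constant.

Let $0\leq\chi\in C_c^\infty(0,T)$, and apply Proposition~\ref{prop-key} to $\gamma$ with $h=\eps\chi$. The left-hand side of \eqref{eq-key} is at least $\tilde P_++2h'(F(\tilde\gamma)'+I(\tilde\gamma))$, where $\tilde P_+$ is computed along $\tilde\gamma$. The two curves have the same endpoints, so minimality and \eqref{eq-split} give $\int_0^T\tilde P_+\geq\int_0^TP_+$. Integrating \eqref{eq-key} and dividing by $2\eps$, we obtain
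\begin{equation}\label{eq-eps}
\int_0^T\chi'\big(F(\tilde\gamma)'+I(\tilde\gamma)\big)dt+(1+O(\eps))\int_0^{\infty}\!\!\int_{\{\chi>a\}}z_{\eps a}^2\,dt\,da\leq\int_0^T\frac{e^{-2\rho\eps\chi}-1}{2\eps}\,P_+\,dt .
\end{equation}
Let $\eps\to0$. By (F2) and dominated convergence, $F(\tilde\gamma)\to F(\gamma)$ and $I(\tilde\gamma)\to I(\gamma)$ in $L^1$. After an integration by parts, the first term therefore tends to $\int\chi'u_+$.

As $r\to0$, Dini's theorem shows that $f(\cdot,r)\to F(\gamma)$ uniformly. By \eqref{eq-dom}, $\partial_tf(\cdot,r)\to F(\gamma)'$ weakly in $L^1$. Also $I(S_r\gamma)\to I(\gamma)$ in $L^1$. Hence $z_r\to\sqrt{\beta(F(\gamma))}\,u_+$ weakly in $L^1$. The functional $z\mapsto\int_{\{\chi>a\}}z^2$ is convex and lower semicontinuous on $L^1$, so it is weakly lower semicontinuous. With Fatou's lemma in the variable $a$, \eqref{eq-eps} yields
$$
\int_0^T\chi'u_+\,dt+\int_0^T\chi\,\beta(F(\gamma))u_+^2\,dt\leq-\rho\int_0^T\chi P_+\,dt .
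$$
This is \eqref{eq-riccati} for $u_+$, and time reversal gives it for $u_-$. The last assertion follows because $\pm u_\pm'$ are bounded below by integrable functions and $|\dot\gamma|^2=E+(u_++u_-)/2$.
\end{proof}

When $\rho\geq0$, both $u_+$ and $P_+$ are nondecreasing, and $(-1/u_+)'\geq\beta(F(\gamma))$ from the moment $u_+$ is positive. With the symmetric statement for $u_-$, this gives for almost every $t$
\begin{equation}\label{eq-liyau}
-\frac E2\leq u_+(t)\leq\Big(\int_t^T\beta(F(\gamma))\Big)^{-1},\qquad u_-(t)\leq\Big(\int_0^t\beta(F(\gamma))\Big)^{-1}.
\end{equation}
We shall use without comment that an almost everywhere upper bound on $I(\gamma_t)$ by a continuous function holds everywhere, by lower semicontinuity.

\subsection{The $(\rho,\infty)$-convex case}

Once Theorem~\ref{thm-riccati} is available, the exponential estimates follow as in the smooth case \cite{Con19,CCG23}.

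\begin{thm}[Exponential turnpike]\label{thm-exp}
Let $F$ be $(\rho,\infty)$-convex with $\rho>0$ and $\min F=0$. Let $\gamma$ be an $F$-interpolation from $x$ to $y$ on $[0,T]$, and write $C_T=C_T(x,y)$. Then
$$
C_T\leq2\coth(\rho T/2)\,(F(x)+F(y)),\qquad|E|\leq\frac{4\rho\,C_T}{e^{\rho T}-1},
$$
and for all $t\in(0,T)$,
$$
\frac\rho2d^2(\gamma_t,x^*)\leq F(\gamma_t)\leq\frac{I(\gamma_t)}{2\rho}\leq\frac{C_T}{e^{2\rho t}-1}+\frac{C_T}{e^{2\rho(T-t)}-1},\qquad
d^2(\gamma_t,S_tx)\leq\frac{4\rho\,t^2\,C_T}{e^{2\rho(T-t)}-1}.
$$
\end{thm}

\begin{proof}
By \eqref{eq-riccati}, $e^{-2\rho t}P_+$ is nondecreasing. Also $\int_0^T(P_++P_-)=2C_T$. Therefore
$$
\int_0^{T/2}P_+\leq\frac1{1+e^{\rho T}}\int_0^TP_+,\qquad P_+(t)\leq\frac{4\rho\,C_T}{e^{2\rho(T-t)}-1},
$$
and symmetrically for $P_-$. The first bound and \eqref{eq-split} at $T/2$ give $C_T\leq2F(x)+2F(y)+2C_T/(1+e^{\rho T})$, which is the estimate of the cost. The other estimates follow from the second bound. For $E$, use $E^2\leq P_+P_-$ near $T/2$. For $I$ and $F$, use $2I\leq P_++P_-$ and (F4). For the distance to the flow, use \eqref{eq-distance}.
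\end{proof}

\subsection{The $(0,n)$-convex case}

We first record a rough way of connecting two points.

\begin{lem}\label{lem-connect}
If $\rho=0$, then for all $x,y\in\D$ and $T>0$,
$$
C_T(x,y)\leq\frac{6\,d^2(x,y)}T+2T\max\{I(x),I(y)\}.
$$
\end{lem}

\begin{proof}
Let $a=T/3$ and let $c$ be a geodesic in $\D$ from $x$ to $y$. Follow the flow from $x$ to $S_ax$, then the curve $t\mapsto S_ac_{t/a}$, then the reversed flow from $S_ay$ to $y$. The first and last pieces cost at most $2aI(x)$ and $2aI(y)$. By (F1) and (F4), the middle one costs at most $2d^2(x,y)/a+aI(x)$.
\end{proof}

\begin{thm}[Cost, energy and convergence to the gradient flow]\label{thm-0n}
Let $F$ be $(0,n)$-convex with $n<\infty$, and let $\gamma$ be an $F$-interpolation from $x$ to $y$ on $[0,T]$. Then the map $t\mapsto\exp\big(-\frac1n[F(\gamma_t)+\int_0^tI(\gamma)]\big)$ is concave, and
\begin{equation}\label{eq-fisher}
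I(\gamma_t)\leq\frac n{2t}+\frac n{2(T-t)},\qquad E\geq-\frac{2n}T .
\end{equation}
Moreover, with $K=n+d^2(x,y)/T$ and a numerical constant $c$, for all $t\in[0,T]$,
$$
|E|\leq\frac{cK}T,\qquad\big|C_T(x,y)-2F(x)-2F(y)+4F(S_Tx)\big|\leq cK,\qquad d(\gamma_t,S_tx)\leq c\,t\sqrt{\frac KT}.
$$
\end{thm}

\begin{proof}
The concavity is a restatement of $u_+'\geq u_+^2/n$, and \eqref{eq-fisher} follows from \eqref{eq-liyau}. Along the gradient flow $u_-=2I$, so \eqref{eq-liyau} also gives $I(S_tz)\leq n/(2t)$ and $d(z,S_tz)\leq\sqrt{2nt}$ for $z\in\D$. Below, $c$ may change from line to line.

Suppose $E>0$ and put $a=T/10$. We have $|\dot\gamma|\leq\sqrt E+\sqrt{I(\gamma)}$, and $\int_0^T\sqrt{I(\gamma)}\leq c\sqrt{nT}$ by \eqref{eq-fisher}. Passing through $x$ and $y$, we get $d(\gamma_a,\gamma_{9a})\leq2a\sqrt E+c\sqrt{KT}$. The restriction of $\gamma$ to $[a,9a]$ is optimal and has action at least $8aE$. Lemma~\ref{lem-connect} and \eqref{eq-fisher} then give
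$$
8a\sqrt E\leq\sqrt6\,d(\gamma_a,\gamma_{9a})+c\sqrt{nT}\leq2\sqrt6\,a\sqrt E+c\sqrt{KT}.
$$
Since $2\sqrt6<8$, we obtain $|E|\leq cK/T$ in all cases. Consequently $\gamma$ has length at most $c\sqrt{KT}$.

To bound the cost from above, run the flows from $x$ and $y$ for time $T/3$ and join their ends by Lemma~\ref{lem-connect}. This gives
$$
C_T(x,y)\leq2F(x)+2F(y)-2F(S_{T/3}x)-2F(S_{T/3}y)+cK\leq2F(x)+2F(y)-4F(S_Tx)+cK,
$$
where we used $F(S_{T/3}y)\geq F(S_{T/3}x)-d(x,y)\sqrt{3n/(2T)}$. On the other hand, (F4) gives
$$
F(\gamma_{T/2})\leq F(S_Tx)+\sqrt{2n/T}\,d(\gamma_{T/2},S_Tx)\leq F(S_Tx)+cK .
$$
Inserting this in \eqref{eq-split} at $T/2$ gives the lower bound on the cost, and also $\int_0^{T/2}P_+\leq cK$. Since $P_+$ is nondecreasing, $P_+\leq cK/T$ on $[0,T/4]$. The last estimate follows from \eqref{eq-distance} when $t\leq T/4$. When $t\geq T/4$, it follows from $d(\gamma_t,x)+d(x,S_tx)\leq c\sqrt{KT}$.
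\end{proof}

\begin{rem}
For linear diffusions, \cite{CCG23} bounds $|E|$ by $\log T/T$ and $d(\gamma_t,S_tx)$ by $\sqrt{\log T/T}$, up to constants that depend on the entropies of the endpoints. The constants above involve only $n$ and $d(x,y)$. We do not address the rate $1/T$ conjectured there for fixed $t$. Our concern is now with times of order $T$, at which $\gamma_t$ need not be close to $S_tx$.
\end{rem}

\subsection{The moving turnpike}

From now on $F$ has maximal growth with profile $\Phi$, and we use the notation of Section~\ref{sec-model}.

\subsubsection{Comparison with the one dimensional model}

\begin{thm}[Sharp comparison]\label{thm-comparison}
Every $F$-interpolation $\gamma$ on $[0,T]$ satisfies, for all $t\in(0,T)$,
$$
R(\gamma_t)\geq r_T(t),\qquad I(\gamma_t)\leq\psi(r_T(t))^2,\qquad E\geq-k_T .
$$
\end{thm}

\begin{proof}
Write $R_t=R(\gamma_t)$. Adding the two inequalities \eqref{eq-riccati} gives $F(\gamma)''\geq b(R)\big((F(\gamma)')^2+I^2\big)$. By the chain rule, $F(\gamma)''=b(R)(F(\gamma)')^2-\psi(R)\ddot R$ as measures. Since $I\geq\psi(R)^2$ by \eqref{eq-max},
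$$
\ddot R\leq-b(R)\psi(R)^3=\psi\psi'(R).
$$
The function $\psi\psi'$ is increasing. On a connected component of $\{R<r_T\}$, the difference $R-r_T$ would thus be concave, negative, and zero at both ends. This is impossible, so $R\geq r_T$. As $b$ is nondecreasing, $\beta(F(\gamma))\geq b(r_T)$. The other two bounds follow from \eqref{eq-liyau} and \eqref{eq-modelriccati}.
\end{proof}

\begin{rem}
The same proof compares $R$ with the solution of the Newton equation that has boundary values $R(\gamma_0)$ and $R(\gamma_T)$. For $q=0$ and $\lambda=n$, the square of this solution is a quadratic polynomial. The entropy power $N=e^{-2F/n}$ therefore satisfies
$$
N(\gamma_{\theta T})\geq(1-\theta)^2N(\gamma_0)+\theta^2N(\gamma_T)+2\theta(1-\theta)\sqrt{N(\gamma_0)N(\gamma_T)+n^2\kappa^4T^2}.
$$
Dropping the term in $\kappa$ gives the concavity inequality of \cite{Rip19}. Equality holds for the Gaussian example of \cite[Sec.~4.1]{CCG23}.
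\end{rem}

We also need the corresponding facts for the gradient flow. For the porous medium equation, the bound on $I$ below is related to the concavity of the R\'enyi entropy power \cite{ST14}. The important point is \eqref{eq-stability}: a distant point at which $R$ is almost as large as possible lies close to the trajectory of the flow.

\begin{prop}\label{prop-flow}
Let $x\in\overline\D$. For all $t>0$,
\begin{equation}\label{eq-flowbounds}
R(S_tx)\geq r_\infty(t),\qquad I(S_tx)\leq\psi(r_\infty(t))^2,\qquad d(x,S_tx)\leq r_\infty(t).
\end{equation}
As $t\to\infty$ we have $R(S_tx)\sim d(x,S_tx)\sim r_\infty(t)$, and the nondecreasing function
$$
\sigma_x(t)=\int_0^t\big[\psi(r_\infty(a))-\psi(R(S_ax))\big]da
$$
is $o(r_\infty(t))$. Finally, if $z\in\D$ and $R(z)\geq r_\infty(t)$, then
\begin{equation}\label{eq-stability}
d^2(S_tx,z)\leq d^2(x,z)-r_\infty(t)^2+2r_\infty(t)\sigma_x(t).
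\end{equation}
\end{prop}

\begin{proof}
We have $\frac d{dt}R(S_tx)=I/\psi(R)\geq\psi(R)$, which gives the first bound. The second follows from \eqref{eq-liyau} with $u_-=2I$ and from \eqref{eq-modelflow}. If $x\notin\D$, apply it to $S_\eps x$ and let $\eps\to0$. The third bound follows by integrating the speed.

Let $p,z\in\D$, and let $g=F\circ c$ for a geodesic $c$ from $p$ to $z$ along which $R$ is concave. Then
\begin{equation}\label{eq-concave}
-\sqrt{I(p)}\,d(p,z)\leq g'(0^+)\leq\psi(R(p))\,(R(p)-R(z)).
\end{equation}
In particular
\begin{equation}\label{eq-linear}
R(z)\leq R(p)+s(p)\,d(p,z).
\end{equation}
By \eqref{eq-max}, for every $\eta>0$ there is $c_\eta$ such that $R\leq(1+\eta)d(x,\cdot)+c_\eta$. Together with \eqref{eq-flowbounds}, this gives the two equivalents. Since $\int_0^t\psi(r_\infty)=r_\infty(t)\to\infty$, it also gives $\sigma_x=o(r_\infty)$.

By \eqref{eq-directional} and \eqref{eq-concave}, for $a>0$,
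$$
\frac12\frac{d^+}{da}d^2(S_ax,z)\leq\psi(R(S_ax))\big(R(S_ax)-R(z)\big)\leq r_\infty(a)\dot r_\infty(a)-r_\infty(t)\psi(R(S_ax)).
$$
The second inequality uses that $r\psi(r)$ is nonincreasing. Integration over $(0,t)$ gives \eqref{eq-stability}.
\end{proof}

\subsubsection{Turnpike property and exact asymptotics}

\begin{thm}[Moving turnpike]\label{thm-turnpike}
Let $F$ have maximal growth, fix $x,y\in\D$, and let $\gamma^T$ be $F$-interpolations from $x$ to $y$ on $[0,T]$, with energies $E_T$. Then, as $T\to\infty$,
\begin{equation}\label{eq-turnpike}
\sup_{0\leq t\leq T}d\big(\gamma^T_t,S_{\tau_T(t)}x\big)=o\big(T^{1/(q+2)}\big),
\end{equation}
whereas $d(x,\gamma^T_{T/2})\sim M_T$ is of order $T^{1/(q+2)}$. Moreover $E_T\sim-k_T$ and
\begin{equation}\label{eq-expansion}
0\leq C_T(x,y)-2F(x)-2F(y)-\Lambda_T=o\big(T^{-q/(q+2)}\big).
\end{equation}
The inequality in \eqref{eq-expansion} holds for every $T$.
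\end{thm}

\begin{proof}
We use \eqref{eq-scaling} throughout.

\emph{Step 1: upper bound on the cost.} Fix $\eta\in(0,1/2)$. Let $T'=(1-\eta)T$, $\tau=\tau_{T'}$ and $\tau_*=\tau(T'/2)$. By \eqref{eq-flowbounds}, the curve $t\mapsto S_{\tau(t)}x$ on $[0,T'/2]$ has action
\begin{align*}
\int_0^{T'/2}(1+\dot\tau^2)I(S_\tau x)\,dt&=2F(x)-2F(S_{\tau_*}x)+\int_0^{T'/2}(1-\dot\tau)^2I(S_\tau x)\,dt\\
&\leq2F(x)-2F(S_{\tau_*}x)+\int_0^{T'/2}(\psi(r_{T'})-\dot r_{T'})^2dt .
\end{align*}
Since $R(S_{\tau_*}x)\sim M_{T'}$, we have $F(S_{\tau_*}x)=\Phi(M_{T'})+o(Tk_T)$. Do the same from $y$, backwards in time, and join $S_{\tau_*}x$ to $S_{\tau_*}y$ in time $\eta T$ by Lemma~\ref{lem-connect}. With \eqref{eq-Lambda},
$$
C_T(x,y)\leq2F(x)+2F(y)+\Lambda_{T'}+\frac{6\,d^2(x,y)}{\eta T}+2\eta Tk_{T'}+o(Tk_T).
$$
Here $\Lambda_{T'}\leq\Lambda_T$, $k_{T'}\leq4k_T$ and $1/T=o(Tk_T)$. As $\eta$ is arbitrary, the upper bound in \eqref{eq-expansion} follows.

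\emph{Step 2: lower bound with a remainder.} Evaluate $R$, $s$ and $I=s^2\psi(R)^2$ along $\gamma^T$, and put $v=|\dot\gamma^T|$. Then $s\geq1$, and $|\dot R|\leq sv$ by (F3). Let $M=\max_{[0,T]}R$. By Theorem~\ref{thm-comparison}, $a=M/M_T\geq1$. Set $k=j(a)k_T\leq\psi(M)^2$ and $w=\sqrt{\psi(R)^2-k}$. Almost everywhere,
$$
v^2+I=(v-sw)^2+2svw+ks^2\geq(v-sw)^2+2w|\dot R|+k .
$$
The function $R$ goes from $R(x)$ to $M$ and then to $R(y)$. Moreover
$$
\int_{R(x)}^M\sqrt{\psi^2-k}\,dr\geq F(x)-\Phi(M)-\int_0^M\big(\psi-\sqrt{\psi^2-k}\big)dr,
$$
and likewise for $y$. Integrating in time and using Proposition~\ref{prop-model}, we obtain
\begin{equation}\label{eq-remainder}
C_T(x,y)-2F(x)-2F(y)-\Lambda_T\geq G(a)Tk_T+\int_0^T(v-sw)^2dt\geq0 .
\end{equation}
This completes the proof of \eqref{eq-expansion}.

\emph{Step 3: the energy.} By Step 1 and \eqref{eq-remainder}, $G(a)\to0$. Hence $a\to1$ and $k\sim k_T$. Also, there is a time in $[T/4,T/2]$ at which $E_T=v^2-I$ and $|v-sw|=o(\sqrt{k_T})$. At that time $sw\leq\sqrt I\leq\psi(r_T(T/4))=O(\sqrt{k_T})$ by Theorem~\ref{thm-comparison}. Therefore
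$$
-k_T\leq E_T=v^2-s^2w^2-ks^2\leq-k+o(k_T),
$$
so that $E_T\sim-k_T$.

\emph{Step 4: the position.} By Theorem~\ref{thm-comparison},
$$
v^2=I+E_T\leq\psi(r_T)^2+E_T=\dot r_T^2+(E_T+k_T).
$$
Thus $v\leq|\dot r_T|+o(M_T/T)$, uniformly in time. We integrate from $0$ if $t\leq T/2$, and from $T$ otherwise. This gives, uniformly in $t$,
$$
d(x,\gamma_t^T)\leq r_T(t)+d(x,y)+o(M_T).
$$
On the other hand $R(\gamma^T_t)\geq r_T(t)=r_\infty(\tau_T(t))$. So \eqref{eq-stability} applies, and
$$
d^2\big(S_{\tau_T(t)}x,\gamma_t^T\big)\leq d^2(x,\gamma^T_t)-r_T(t)^2+2M_T\,\sigma_x(\tau_T(T/2))\leq o(M_T^2).
$$
This is \eqref{eq-turnpike}. Together with Proposition~\ref{prop-flow}, it gives $d(x,\gamma^T_{T/2})\sim M_T$.
\end{proof}

Inserting the value of $\kappa$ from Appendix~\ref{app-ex}, we obtain the following statement for the classical problem.

\begin{cor}[The heat flow]\label{cor-heat}
Consider an $RCD(0,n)$ space with $1<n<\infty$ and $\mathrm{AVR}>0$, for instance a complete manifold with nonnegative Ricci curvature and Euclidean volume growth. Let $F$ be the relative entropy and $(P_t^*)$ the heat flow. If $\mu,\nu\in\Pw$ have finite entropy, the interpolations $(\mu_t^T)$ from $\mu$ to $\nu$ satisfy
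$$
\sup_{0\leq t\leq T}W_2\big(\mu_t^T,P^*_{t(T-t)/T}\,\mu\big)=o(\sqrt T),\qquad TE_T\to-2n,
$$
$$
C_T(\mu,\nu)-2n\log(4\pi T)\to2F(\mu)+2F(\nu)+4\log\mathrm{AVR}.
$$
\end{cor}

For compactly supported measures on $\R^n$, the last limit is proved in \cite[Sec.~4.4]{CCG23}. On manifolds it corresponds to Li's asymptotics of the heat kernel \cite{Li86}, and the inequality in \eqref{eq-expansion} corresponds to the optimal heat kernel bound of \cite{BCL97}. Theorem~\ref{thm-turnpike} extends both to dynamics that have no kernel.

\subsection{A refined study of cones and of the porous medium equation}

We say that $X$ is a \emph{cone} with vertex $o$ if the group $(0,\infty)$ acts on $X$ by dilations $x\mapsto a\cdot x$ that fix $o$ and satisfy, with $|x|=d(o,x)$,
\begin{equation}\label{eq-cone}
d^2(a\cdot x,a'\cdot y)=aa'\,d^2(x,y)+(a-a')\big(a|x|^2-a'|y|^2\big).
\end{equation}
Hilbert spaces are cones, and so is $\Pw(\R^n)$, with vertex $\delta_0$. Suppose that $\D$ is invariant and that $R(a\cdot x)=aR(x)$. Inequality \eqref{eq-linear} does not use \eqref{eq-max}. Applying it to $a\cdot z$ and letting $a\to\infty$ gives
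\begin{equation}\label{eq-homog}
R(z)\leq|z|\,\inf_\D s,\qquad z\in\D.
\end{equation}
Hence on a cone the infimum in \eqref{eq-max} is automatically positive.

\begin{thm}[Turnpike estimate on cones]\label{thm-cone}
Let $X$ be a cone and let $F=\Phi(R)$ have maximal growth, with $R$ homogeneous of degree one. Every $F$-interpolation $\gamma$ from $x$ to $y$ on $[0,T]$ satisfies
$$
d^2\big(\gamma_t,S_{\tau_T(t)}o\big)\leq\frac{T-t}T\,|x|^2+\frac tT\,|y|^2,\qquad t\in[0,T].
$$
\end{thm}

\begin{proof}
By homogeneity, $I(a\cdot z)=a^{-2q-2}I(z)$. Let $a(t)=1+\eps\zeta(t)$ with $\zeta\in C_c^\infty(0,T)$. By \eqref{eq-cone}, the curve $a(t)\cdot\gamma_t$ has action
$$
\int_0^T\Big[a^2|\dot\gamma|^2+\dot a\,\frac d{dt}\big(a|\gamma|^2\big)+a^{-2q-2}I(\gamma)\Big]dt .
$$
Its derivative at $\eps=0$ vanishes. So, in the sense of distributions,
$$
(|\gamma|^2)''=2|\dot\gamma|^2-2(q+1)I(\gamma)=2E-2qI(\gamma)\geq-2k_T-2q\,\psi(r_T)^2=(r_T^2)'',
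$$
by Theorem~\ref{thm-comparison} and \eqref{eq-modelvirial}. Thus $|\gamma|^2-r_T^2$ is convex, and
$$
|\gamma_t|^2-r_T(t)^2\leq\frac{T-t}T\,|x|^2+\frac tT\,|y|^2 .
$$
The vertex belongs to $\overline\D$. By \eqref{eq-flowbounds} and \eqref{eq-homog}, $r_\infty(t)\leq R(S_to)\leq|S_to|\leq r_\infty(t)$, so $\sigma_o=0$. Since $R(\gamma_t)\geq r_T(t)$, inequality \eqref{eq-stability} gives $d^2(S_{\tau_T(t)}o,\gamma_t)\leq|\gamma_t|^2-r_T(t)^2$.
\end{proof}

\begin{cor}[The porous medium equation]\label{cor-pme}
Let $m>1$ and $q=n(m-1)$, and let $(\mathcal B_t)$ be the Barenblatt solution of $\partial_t\varrho=\Delta\varrho^m$ on $\R^n$ issued from $\delta_0$. Let $\mu,\nu\in\Pw(\R^n)$ have densities in $L^m$, and let $(\mu^T_t)$ be any interpolation from $\mu$ to $\nu$ for the functional of Example 2. Then for all $T>0$ and $t\in[0,T]$,
\begin{equation}\label{eq-pme}
W_2^2\big(\mu^T_t,\mathcal B_{\tau_T(t)}\big)\leq\frac{T-t}T\int|z|^2d\mu+\frac tT\int|z|^2d\nu .
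\end{equation}
For fixed $\theta\in(0,1)$, the measure $\mu^T_{\theta T}$ dilated by $T^{-1/(q+2)}$ converges to $\mathcal B_{\tau_1(\theta)}$. The convergence holds in $W_2$ at rate $T^{-1/(q+2)}$, and strongly in $L^m$. This rate and the constant in \eqref{eq-pme} are optimal.
\end{cor}

\begin{proof}
Since $S_t\delta_0=\mathcal B_t$, \eqref{eq-pme} is Theorem~\ref{thm-cone}. The rate follows from the self-similarity of $\mathcal B$. The bound $R(\mu^T_t)\geq r_T(t)=R(\mathcal B_{\tau_T(t)})$ says that the $L^m$ norms of the dilated densities are at most the norm of their weak limit. So they converge strongly, by uniform convexity.

The squared Wasserstein distance is the sum of the squared distance between the means and the squared distance between the centred measures. As $I$ is invariant under translations, the mean of an interpolation is affine in time. If $\mu=\nu$ has mean $p\neq0$, the left-hand side of \eqref{eq-pme} is therefore at least $|p|^2$ for all $t$ and $T$. The right-hand side is $|p|^2$ plus the variance of $\mu$, which can be arbitrarily small.
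\end{proof}

For the heat equation on $\R^n$, the analogue of \eqref{eq-pme} is elementary, because the interpolation is a mixture of Brownian bridges. Theorem~\ref{thm-cone} shows that the same bound holds without any superposition principle. It applies equally to the logarithmic and Riesz gases of Example 3.

\appendix
\section{Details about the examples}

\subsection{Functionals with maximal growth}\label{app-ex}

\emph{Example 1.} On a $CD(0,n)$ space with $\mathrm{AVR}>0$, the logarithmic Sobolev inequality
$$
I\,e^{-2F/n}\geq2\pi e\,n\,\mathrm{AVR}^{2/n}
$$
holds with this optimal constant \cite{BKT24}. The constant is approached by the densities proportional to $e^{-\eps d^2(p,\cdot)}$ as $\eps\to0$. When $\mathrm{AVR}=0$, the same densities show that the infimum is zero. Hence $n\kappa^2=2\pi e\,\mathrm{AVR}^{2/n}$, and $\Lambda_T=2n\log(4\pi T)+4\log\mathrm{AVR}$.

\emph{Example 2.} Let $(\varrho_\theta)$ be a Wasserstein geodesic, generated from $\varrho_0$ by maps $Y_\theta$. By \cite{McC97}, $J_\theta=\varrho_\theta(Y_\theta)^{-1/n}$ is concave in $\theta$, $\varrho_0$-almost everywhere. With $q=n(m-1)$,
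$$
\Big(\int\varrho_\theta^m\Big)^{-1/q}=\Big(\int J_\theta^{-q}\varrho_0\Big)^{-1/q}.
$$
Power means of nonpositive exponent are concave and nondecreasing. So $(\int\varrho^m)^{-1/q}$ is concave along geodesics. It is also homogeneous of degree one. By \eqref{eq-homog}, a multiple of it can serve as $R$.

\emph{Example 3.} Quantile functions $Q$ identify $\Pw(\R)$ with a closed convex cone of $L^2(0,1)$, on which $|Q(a)-Q(a')|$ is linear in $Q$. The energies are thus convex and lower semicontinuous functions on a Hilbert space, which gives \eqref{eq-evi}. For $R$ we take a multiple of the power mean of exponent $-q$ of $|Q(a)-Q(a')|$, that is, the geometric mean when $q=0$. It is concave and homogeneous of degree one.

\subsection{The growth assumption cannot be removed}\label{app-counter}

Let $U$ be concave and piecewise linear on $[0,\infty)$, with $U(0)=0$ and slope $p_i>0$ on $(L_{i-1},L_i)$, where $L_0=0$. Choose these numbers inductively so that $p_{i+1}=o(p_i)$, $L_i\to\infty$ and $U(L_{i-1})=o(p_iL_i)$. The function $F=-\log U$ on $(0,\infty)$, extended to $\R$ by $+\infty$, is $(0,1)$-convex. We have $I(z)^{-1/2}=z+o(L_i)$ uniformly on $(0,L_i)$, and $I\leq I(L_i)=o(L_i^{-2})$ on $[L_i,\infty)$. For fixed $x>0$ and $a>0$, it follows that
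$$
S_{aL_i^2}\,x=L_i\min\{\sqrt{2a},1\}+o(L_i).
$$
Let $T=4L_i^2$ and let $\gamma$ be an $F$-interpolation from $x$ to $x$. One competitor follows the flow up to $L_i$, waits there and comes back. Hence $C_T(x,x)\leq4F(x)-4F(L_i)+o(1)$. By \eqref{eq-fisher}, $I(\gamma_{T/2})\leq1/(2L_i^2)$, which forces $\gamma_{T/2}\geq L_i$ for large $i$. Then \eqref{eq-split} gives $\int_0^{T/2}P_+\to0$, and \eqref{eq-distance} gives $\gamma_t=S_tx+o(L_i)$ on $[0,T/2]$. At $t=T/8$ we obtain
$$
\gamma_t\sim L_i,\qquad S_{t(T-t)/T}\,x\sim\sqrt{7/8}\,L_i .
$$
The distance between these two points is of order $\sqrt T$. So \eqref{eq-turnpike} fails for this $(0,1)$-convex function.

\end{document}
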